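\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\N}{\mathbb N}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Lp}{\mathbb L_p}
\newcommand{\Lq}{\mathbb L_q}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Su}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\Nd}{\mathcal N_\delta}
\newcommand{\wab}{w_{\alpha,\beta}}
\newcommand{\e}{\varepsilon}

\title{Exact orders of weighted moduli of smoothness and of polynomial approximation of $k$-monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Su(\delta)$ be the supremum of the weighted Ditzian--Totik modulus $\omega_\varphi^m(f,\delta)_{v,q}$ over all $k$-monotone functions $f$ with $\norm{wf}{p}\le1$. We give an explicit formula for the order of $\Su(\delta)$, valid for all $k,m\in\N$, all $0<p,q\le\infty$, and all weights $v$, $w$ that are doubling at the endpoints. For Jacobi weights, it closes the gap in a theorem of Kopotun and extends that theorem to all $0<q<p\le\infty$. If $v$ is doubling, the same formula gives the order of best polynomial approximation of this class. This settles the three cases that Kopotun left open: in each of them the logarithmic factor is necessary. For $m=k$ and $1\le p,q\le\infty$, we also find the order of $\Su(\delta)$ without any doubling assumption.
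\end{abstract}

\section{Introduction and main results}

Let $\norm{\cdot}{p}$ be the (quasi)norm of $\Lp:=\Lp[-1,1]$, $0<p\le\infty$, and let $\varphi(x):=\sqrt{1-x^2}$. A \emph{weight} is a measurable function $w:(-1,1)\to[0,\infty)$ that does not vanish a.e.\ in any neighborhood of $-1$ or of $1$. We write $\check w(x):=w(-x)$. The model example is the Jacobi weight $\wab(x):=(1+x)^\alpha(1-x)^\beta$. It belongs to $\Lp$ exactly when $\alpha,\beta\in J_p$, where $J_p:=(-1/p,\infty)$ for $p<\infty$ and $J_\infty:=[0,\infty)$.

For $m\in\N$, put
\[
\Delta_h^m(f,x):=\sum_{i=0}^m\binom mi(-1)^{m-i}f(x-mh/2+ih),
\]
$\overrightarrow\Delta_h^m(f,x):=\Delta_h^m(f,x+mh/2)$ and $\overleftarrow\Delta_h^m(f,x):=\Delta_h^m(f,x-mh/2)$. The Ditzian--Totik modulus \cite{dt} with weight $v$ is
\begin{align*}
\omega_\varphi^m(f,\delta)_{v,q}:={}&\sup_{0<h\le\delta}\|v\Delta_{h\varphi}^m(f)\|_{\Lq[-1+2m^2h^2,1-2m^2h^2]}\\
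&+\sup_{0<h\le2m^2\delta^2}\|v\overrightarrow\Delta_h^m(f)\|_{\Lq[-1,-1+2m^2\delta^2]}\\
&+\sup_{0<h\le2m^2\delta^2}\|v\overleftarrow\Delta_h^m(f)\|_{\Lq[1-2m^2\delta^2,1]}.
\end{align*}
We always assume that $0<\delta\le1/(4m^2)$, which keeps the one-sided differences away from the opposite endpoint.

Let $\M^k$ be the cone of $k$-monotone functions on $(-1,1)$, that is, of functions with nonnegative divided differences of order $k$. Let $\Pn$ be the space of polynomials of degree at most $n$, and $E_n(f)_{v,q}:=\inf_{P\in\Pn}\norm{v(f-P)}{q}$. We study
\[
\Su(\delta):=\sup_{f\in\M^k,\ \norm{wf}{p}\le1}\omega_\varphi^m(f,\delta)_{v,q}
\quad\text{and}\quad
\E(n):=\sup_{f\in\M^k,\ \norm{wf}{p}\le1}E_n(f)_{v,q}.
\]
The positive constants $c$, $C$, and those implied in the equivalence $\sim$, may depend on $k$, $m$, $p$, $q$, $v$ and $w$, but not on $\delta$, $n$ or $f$. The two sides of an equivalence may be infinite together. Throughout,
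\[
s:=\min\{m,\,k,\,k-1+1/q\},\qquad \frac1\rho:=\Big(\frac1q-\frac1p\Big)_+,\qquad \frac1\sigma:=\Big(\frac1q-1\Big)_+ .
\]

For a Jacobi weight, our result reads as follows.

\begin{theorem}\label{jac}
Let $k,m\in\N$, $0<q<p\le\infty$, $\alpha,\beta\in J_p$ and $v=w=\wab$. Then
\begin{equation}\label{jacest}
\Su(\delta)\sim
\begin{cases}
\delta^{\min\{s,\,2/q-2/p\}}, & \text{if } 2/q-2/p\ne s,\\
\delta^{s}|\ln\delta|^{1/q-1/p}, & \text{if } 2/q-2/p=s,\ (p,\alpha,\beta)\ne(\infty,0,0),\\
\delta^{s}|\ln\delta|^{(1/q-1)_+}, & \text{if } 2/q-2/p=s,\ (p,\alpha,\beta)=(\infty,0,0).
\end{cases}
\end{equation}
\end{theorem}

For $m=k$ and $q\ge1$, Kopotun \cite[Theorem 1.1]{k} proved \eqref{jacest} in all cases but one; the unweighted upper estimates go back to his paper \cite{k2009}. In the remaining case, $k=1$ and $p=2q$, his bounds differ by a power of $\ln|\ln\delta|$. Theorem~\ref{jac} shows that the upper one, $\delta^{1/q}|\ln\delta|^{1/(2q)}$, is the true order. (This particular gap can also be closed by taking all parameters $\zeta_i$ equal in the proof of \cite[Lemma 6.8]{k}.) For $q<1$ and $m\ge k$, the critical line is $1/q-1/p=k/2$, so logarithms now occur for every $k$.

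Theorem~\ref{jac} is a special case of a formula for two general weights. Put $W(x):=\norm{w}{\Lp[x,1]}$. We write $w\in\D_p$, and say that $w$ is \emph{doubling at the endpoints}, if $w\in\Lp$,
\[
W(x)\le C\,W((1+x)/2),\qquad -1\le x<1,
\]
and the same holds for $\check w$. Such a weight may be irregular inside $(-1,1)$, and may vanish on intervals. We use two partitions. The first one consists of the \emph{blocks}
\[
B_j:=\{x\in[-1,1): 2^{-j-1}<W(x)/W(-1)\le2^{-j}\},\qquad j\ge0 .
\]
Since $W$ is positive, nonincreasing and right continuous, the nonempty blocks are intervals of the form $[a,b)$, and they cover $[-1,1)$. For the second one, let $n\in\N$ and
\[
\theta_i:=\frac{i\pi}{2n},\quad t_i:=\cos\theta_i\quad(0\le i\le2n),\qquad I_i:=[t_i,t_{i-1})\quad(1\le i\le2n).
\]
If $m\ge k$, let $C_i:=I_i$, $1\le i\le n$. If $m<k$, let $i$ run only over the powers of two $1,2,4,\dots$ not exceeding $n$, and let $C_i:=\bigcup\{I_l: i\le l<2i,\ l\le n\}$. In both cases the intervals $C_i$ partition $[0,1)$. With $\kappa:=\min\{m,k-1\}$, define
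\begin{equation}\label{lam}
\Lambda_n(v,w):=\Big\|\Big(2^j\,\big\|\big(i^{-\kappa}\norm{v}{\Lq(C_i\cap B_j)}\big)_i\big\|_{\ell_\sigma}\Big)_{j\ge0}\Big\|_{\ell_\rho}.
\end{equation}

\begin{theorem}\label{main}
Let $k,m\in\N$, $0<p,q\le\infty$, $w\in\D_p$, $v\in\D_q$ and $n:=\lfloor1/\delta\rfloor$. Then
\[
\Su(\delta)\sim\Lambda_n(v,w)+\Lambda_n(\check v,\check w).
\]
\end{theorem}

Call a weight $v\in\Lq$ \emph{$q$-doubling} if $\norm{v}{\Lq(J)}\le C\norm{v}{\Lq(I)}$ for all intervals $I\subset J\subset[-1,1]$ with $|J|\le2|I|$. For $q<\infty$, this says that $v^q$ is a doubling weight in the sense of \cite{mt}. Every $q$-doubling weight is in $\D_q$, and $\wab$ is $q$-doubling if $\alpha,\beta\in J_q$.

\begin{theorem}\label{poly}
Let $k\in\N$, $0<p,q\le\infty$, $w\in\D_p$, and let $v$ be $q$-doubling. Then, with $m=k$ in \eqref{lam},
\[
\E(n)\sim\Lambda_n(v,w)+\Lambda_n(\check v,\check w),\qquad n\ge2k .
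\]
\end{theorem}

\begin{corollary}\label{open}
Under the assumptions of Theorem~\ref{jac}, $\E(n)$ is equivalent, for all $n\in\N$, to the right-hand side of \eqref{jacest} with $m=k$ and $\delta=1/(n+1)$. In particular,
\begin{align}
\E(n)&\sim n^{-1/q}[\ln(n+1)]^{1/(2q)},&&\text{if }k=1,\ 1\le q<\infty,\ p=2q,\label{o1}\\
\E(n)&\sim n^{-2}\ln(n+1),&&\text{if }(k,q,p)=(2,1,\infty),\ (\alpha,\beta)\ne(0,0).\label{o2}
\end{align}
\end{corollary}

For $q\ge1$, the order of $\E(n)$ outside the cases \eqref{o1} and \eqref{o2} was found by Konovalov, Leviatan and Maiorov \cite{klm} for $\alpha=\beta=0$, and in \cite[Theorem 1.5]{k} for $\alpha,\beta\ge0$. Three questions were left open in \cite{k}: whether the logarithm is needed in \eqref{o2}, whether it is needed in \eqref{o1} for $q=1$, and what the exact order in \eqref{o1} is for $q>1$. Corollary~\ref{open} answers all three. The inverse theorem used in \cite{k} does not detect these logarithms when $q=1$, so we estimate best approximations of splines from below directly.

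Finally, for $m=k$ and $p,q\ge1$, which includes the whole range considered in \cite{k}, the doubling assumptions can be dropped at the price of a less explicit formula. For $-1\le t<1$, let
\[
g_t(x):=\Big(\frac{x-t}{1-t}\Big)^{k-1}\chi_{(t,1]}(x),\qquad K_t:=\frac{g_t}{\norm{wg_t}{p}} .
\]
Put $\e_k:=k^{1-k}/4$, $a_0:=-1$ and
\[
a_{j+1}:=\inf\{t\in(a_j,1):\|w\min\{K_{a_j},K_t\}\|_p\le\e_k\},\qquad G_j:=[a_j,a_{j+1}).
\]
If the set under the infimum is empty, we put $a_{j+1}:=1$ and stop. Let $\Nd$ be the family of functionals that make up the right half of the modulus:
\begin{align*}
f&\mapsto\|v\Delta^m_{h\varphi}(f)\|_{\Lq[0,1-2m^2h^2]},&&0<h\le\delta,\\
f&\mapsto\|v\overleftarrow\Delta^m_h(f)\|_{\Lq[1-2m^2\delta^2,1]},&&0<h\le2m^2\delta^2 .
\end{align*}
It turns out to be enough to test these functionals on one truncated power from each $G_j$.

\begin{theorem}\label{arb}
Let $m=k\in\N$, $1\le p,q\le\infty$, and let $v$ and $w$ be arbitrary weights with $w\in\Lp$. Then $\Su(\delta)\sim\Gamma_\delta(v,w)+\Gamma_\delta(\check v,\check w)$, where
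\[
\Gamma_\delta(v,w):=\sup_{N\in\Nd}\Big\|\Big(\sup_{t\in G_j}N(K_t)\Big)_j\Big\|_{\ell_\rho}.
\]
\end{theorem}

We do not treat arbitrary weights when $\min\{p,q\}<1$ or $m\ne k$, nor polynomial approximation with a non-doubling $v$.

Several of our tools are adapted from earlier work. The subtraction of a Taylor polynomial follows \cite{k2009,k}. Decompositions into blocks are standard for Hardy-type inequalities (see, e.g., \cite{gp,ego,mu}), and localized approximation of truncated powers is classical (see \cite{dsh}). The use of a Peetre-type maximal function with doubling weights follows Dai \cite{dai}. Section~\ref{secarb} rests on the total positivity of truncated powers \cite{karlin}. All these tools are proved below in the form in which we need them.

\section{Truncated powers and auxiliary results}

Let $\Su^+(v,w)$ be the supremum of $N(f)$ over $N\in\Nd$ and $f\in\M^k$ with $\norm{wf}{p}\le1$. The reflection $f(x)\mapsto(-1)^kf(-x)$ preserves $\M^k$, and so
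\begin{equation}\label{half}
\Su(\delta)\sim\Su^+(v,w)+\Su^+(\check v,\check w).
\end{equation}
Each $N\in\Nd$ has the form $N(f)=\norm{v\Delta f}{\Lq(X)}$, where $X\subset[0,1)$ and $\Delta f(x)$ is an $m$th difference with some step $\eta=\eta(x)$. Its nodes are within $m\eta$ of $x$ and lie in $(-1/2,(1+x)/2]$. For the upper bound on the nodes, note that
\begin{equation}\label{nodes}
mh\varphi(x)/2\le(1-x)/2,\qquad 0\le x\le1-2m^2h^2 .
\end{equation}
We will also use the elementary relations
\begin{equation}\label{cheb}
\frac{i^2}{n^2}\le1-t_i\le\frac{2i^2}{n^2},\qquad |I_i|\sim\frac i{n^2},\qquad \sqrt{1-t_i}-\sqrt{1-t_{i-1}}\sim\frac1n,
\end{equation}
valid for $1\le i\le n$. In particular, $1-x\sim i^2/n^2$ and $\varphi(x)\sim i/n$ on $C_i$ if $i\ge2$.

For a positive measure $\nu$ on $[-1,1)$ that is finite on compact sets, put $g_\nu:=\int g_t\,d\nu(t)\in\M^k$. If $f\in\M^k$, then the left derivative $f_-^{(k-1)}$ exists and is nondecreasing. For $k=1$ this symbol means $f$ itself, which we may assume to be left continuous, since countably many values of $f$ affect none of our quantities.

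\begin{lemma}\label{taylor}
Let $w\in\Lp$ be a weight, $f\in\M^k$, $\norm{wf}{p}\le1$ and $a\in\{-1/2,0\}$. Let $T\in\mathbb P_{k-1}$ be the Taylor polynomial of $f$ at $a$, formed with $f_-^{(k-1)}(a)$. Then $\norm{T}{\infty}\le c$, and $(f-T)\chi_{(a,1)}=g_\nu$, where $\nu$ is carried by $[a,1)$ and $\norm{wg_\nu}{p}\le c$.
\end{lemma}

\begin{proof}
Fix $3k$ disjoint closed intervals, $k$ in $(-1,-1/2)$ and $2k$ in $(0,1)$, on none of which $w$ vanishes a.e. Each contains a point where $|f|\le c$. Call these points $z_1<\dots<z_{3k}$. Since $f_-^{(k-1)}$ is nondecreasing,
\[
[z_1,\dots,z_k;f]\le\frac{f_-^{(k-1)}(x)}{(k-1)!}\le[z_{2k+1},\dots,z_{3k};f],\qquad z_k<x<z_{2k+1},
\]
and both divided differences are at most $c$ in absolute value. By Taylor's formula, $|f-T|\le c$ at $z_{k+1},\dots,z_{2k}$. Thus $|T|\le c$ at $k$ separated points, and $\norm{T}{\infty}\le c$. The same formula gives the representation, with $d\nu(t)=(1-t)^{k-1}df_-^{(k-1)}(t)/(k-1)!$ on $[a,1)$. Finally, $\norm{wg_\nu}{p}\le\norm{w(f-T)}{p}\le c$.
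\end{proof}

\begin{lemma}\label{level}
Let $f\ge0$ and $u_j,b_j\ge0$, $j\ge0$. Suppose that, whenever $u_j>0$, there is a set $S_j$ such that $f\ge u_j$ on $S_j$ and $\norm{w}{\Lp(S_j)}\ge\|(b_l)_{l\ge j}\|_{\ell_p}$. Then $\norm{wf}{p}\ge\|(b_ju_j)\|_{\ell_p}$.
\end{lemma}

\begin{proof}
This is clear for $p=\infty$. Let $p<\infty$ and $\lambda>0$. Using the least $j$ with $u_j>\lambda$, if there is one, we get $\int_{\{f>\lambda\}}w^p\ge\sum_{l:\,u_l>\lambda}b_l^p$. Now multiply by $p\lambda^{p-1}$ and integrate in $\lambda$.
\end{proof}

In the rest of this section, $w\in\D_p$. For every $C$ there is then a $j_0$ such that
\begin{equation}\label{shift}
x\in B_j,\quad y\in B_l,\quad 1-x\le C(1-y)\quad\Longrightarrow\quad l\le j+j_0 ,
\end{equation}
because $W(y)\ge cW(x)$. Also, convolution with a geometrically decaying sequence is bounded on every $\ell_p$, so for fixed $j_0$ and $z_j\ge0$,
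\begin{equation}\label{hardy}
\Big\|\Big(2^{-j}\sum_{l\le j+j_0}z_l\Big)_j\Big\|_{\ell_p}\le c\,\|(2^{-j}z_j)\|_{\ell_p}.
\end{equation}

\begin{lemma}\label{norm}
If $w\in\D_p$, then $\norm{wg_\nu}{p}\sim\|(2^{-j}\nu(B_j))\|_{\ell_p}$, uniformly in $\nu$.
\end{lemma}

\begin{proof}
We have $g_\nu\le\sum_{l\le j}\nu(B_l)$ on $B_j$ and $\norm{w}{\Lp(B_j)}\le c2^{-j}$, so the upper estimate follows from \eqref{hardy}. Conversely, $g_t\ge2^{1-k}$ on $[(1+t)/2,1)$. If $0<u_j<2^{1-k}\nu(B_j)$, choose $x\in B_j$ with $2^{1-k}\nu([-1,x])\ge u_j$. Then $g_\nu\ge u_j$ on $S_j:=[(1+x)/2,1)$, and $\norm{w}{\Lp(S_j)}\ge cW(x)\ge c2^{-j}$. Apply Lemma~\ref{level} with $b_j=c2^{-j}$ (and $u_j=0$ if $\nu(B_j)=0$), and let $u_j\uparrow2^{1-k}\nu(B_j)$.
\end{proof}

By an \emph{array} we mean a family $u=(u_{ij})$ of nonnegative numbers indexed by the pairs with $C_i\cap B_j\ne\emptyset$. It is \emph{finite} if only finitely many entries are nonzero. Put
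\[
[u]:=\Big\|\Big(2^{-j}\sum_iu_{ij}\Big)_j\Big\|_{\ell_p},\qquad
A(u):=\big\|\big(i^{-\kappa}\norm{v}{\Lq(C_i\cap B_j)}u_{ij}\big)_{i,j}\big\|_{\ell_q}.
\]
The norm of a diagonal operator from $\ell_p$ to $\ell_q$ is the $\ell_\rho$ norm of its diagonal; from $\ell_1$ to $\ell_q$ it is the $\ell_\sigma$ norm. Using this first in $i$ and then in $j$, we obtain
\begin{equation}\label{dual}
\Lambda_n(v,w)=\sup\{A(u):[u]\le1\},
\end{equation}
and the supremum over finite arrays is the same.

\begin{corollary}\label{place}
Let $w\in\D_p$, let $u$ be a finite array, and let each point $z_{ij}\in[-1,1)$ satisfy $1-z_{ij}\le C(1-x)$ for some $x\in B_j$. Then $\|w\sum u_{ij}g_{z_{ij}}\|_p\le c[u]$.
\end{corollary}

\begin{proof}
If $z_{ij}\in B_l$, then $j\le l+j_0$ by \eqref{shift}. Apply Lemma~\ref{norm} and \eqref{hardy}.
\end{proof}

\section{Upper estimates of moduli}

In this section and the next, $n=\lfloor1/\delta\rfloor$, so that $1/(2n)<\delta\le1/n$.

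\begin{lemma}\label{upper}
If $w\in\D_p$ and $v\in\Lq$, then $\Su^+(v,w)\le c\Lambda_n(v,w)$.
\end{lemma}

\begin{proof}
Fix $N\in\Nd$, and let $\Delta$, $\eta$ and $X$ be as above. For $x\in X\cap C_i$ we have $\eta\le ci/n^2$. We claim that there are functions $\psi_i\ge0$ with $\sum_i\psi_i\le c$ and
\begin{equation}\label{kernel}
|\Delta g_t(x)|\le c\,i^{-\kappa}\psi_i(t),\qquad x\in X\cap C_i,\quad -1\le t<1 .
\end{equation}
Since $0\le g_t\le1$, we can take $\psi_1:=1$. Let $i\ge2$ and $\Delta g_t(x)\ne0$. Then $t<(1+x)/2$, and so $1-t\ge(1-t_{i-1})/2\ge i^2/(8n^2)$.

If $m\ge k$, then $t$ must lie between the extreme nodes. Hence, at each node, $g_t\le(m\eta/(1-t))^{k-1}\le ci^{1-k}$. Moreover,
\[
|\sqrt{1-t}-\sqrt{1-x}|\le m\eta/\sqrt{1-x}\le c/n .
\]
We can therefore take for $\psi_i$ the characteristic function of the set where $|\sqrt{1-t}-\sqrt{1-t_i}|\le C/n$. By \eqref{cheb}, these sets have bounded overlap.

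If $m<k$, then $g_t^{(m-1)}$ is Lipschitz with constant $c(1-t)^{-m}$, and so $|\Delta g_t(x)|\le c\eta^m(1-t)^{-m}$. We take
\[
\psi_i(t):=\Big(\frac{i^2}{n^2(1-t)}\Big)^m\quad\text{if } i^2\le8n^2(1-t),
\]
and $\psi_i(t):=0$ otherwise. The sum is bounded because $i$ runs over powers of two. This proves \eqref{kernel}.

Now let $f\in\M^k$, $\norm{wf}{p}\le1$, and write $f=T+g_\nu$ on $(-1/2,1)$ as in Lemma~\ref{taylor}. On $X\cap C_i$ we have $|\Delta T|\le ci^{-\kappa}e_i$, where $e_i:=0$ if $m\ge k$ and $e_i:=(i/n)^{2m}$ if $m<k$. In both cases $\sum_ie_i\le c$. If $x\in B_j$, then by \eqref{shift} only points $t\in B_0\cup\dots\cup B_{j+j_0}$ contribute to $\Delta g_\nu(x)$. Thus
\[
|\Delta f|\le ci^{-\kappa}u_{ij}\ \text{ on }X\cap C_i\cap B_j,\qquad u_{ij}:=e_i+\int_{B_0\cup\dots\cup B_{j+j_0}}\psi_i\,d\nu .
\]
Since $\sum_iu_{ij}\le c+c\sum_{l\le j+j_0}\nu(B_l)$, inequality \eqref{hardy} and Lemma~\ref{norm} give $[u]\le c$. By \eqref{dual}, $N(f)\le cA(u)\le c\Lambda_n(v,w)$.
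\end{proof}

\section{Lower estimates of moduli}

We first deal with the intervals $C_i$ next to the endpoint. The following lemma holds for every $n\in\N$.

\begin{lemma}\label{tail}
Let $w\in\D_p$, $v\in\D_q$, let $i_0$ be fixed, and let $u$ be a finite array with $u_{ij}=0$ for $i>i_0$. There is a bounded $f_0\in\M^k$ vanishing on $(-1,1-(2n)^{-2}]$ such that $\norm{wf_0}{p}\le c[u]$ and $\norm{vf_0}{q}\ge cA(u)$.
\end{lemma}

\begin{proof}
The set $E:=\bigcup_{i\le i_0}C_i$ is an interval $[z,1)$ with $1-z\le Cn^{-2}$, where $C:=8i_0^2$. If $E\cap B_j\ne\emptyset$, let $x_j$ be its left endpoint and $z_j:=1-(1-x_j)/(4C)$. Put $U_j:=\sum_iu_{ij}$ and $f_0:=\sum_jU_jg_{z_j}$. This function vanishes where required, and $\norm{wf_0}{p}\le c[u]$ by Corollary~\ref{place}.

On $S_j:=[(1+z_j)/2,1)$ we have $f_0\ge2^{1-k}U_j$. Since $v\in\D_q$,
\[
\norm{v}{\Lq(S_j)}\ge c\norm{v}{\Lq[x_j,1]}=c\,\big\|(\norm{v}{\Lq(E\cap B_l)})_{l\ge j}\big\|_{\ell_q}.
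\]
Lemma~\ref{level} now yields $\norm{vf_0}{q}\ge c\|(U_j\norm{v}{\Lq(E\cap B_j)})\|_{\ell_q}\ge cA(u)$.
\end{proof}

\begin{lemma}\label{lower}
If $w\in\D_p$ and $v\in\D_q$, then $\Su^+(v,w)\ge c\Lambda_n(v,w)$.
\end{lemma}

\begin{proof}
By \eqref{dual}, it suffices to find, for each finite array $u$, a function $f\in\M^k$ and an $N\in\Nd$ with $\norm{wf}{p}\le c[u]$ and $N(f)\ge cA(u)$. Splitting $u$ in two, we may assume that it is supported either in $i\le2m$ or in $i>2m$.

In the first case, take $f_0$ from Lemma~\ref{tail} and $h:=2m^2\delta^2\ge(2n)^{-2}$. Then $f_0=0$ outside $[1-h,1)$, and $\overleftarrow\Delta_h^m(f_0)=f_0$ on this interval. The corresponding functional satisfies $N(f_0)=\norm{vf_0}{q}$, as needed.

In the second case, let $N(f):=\|v\Delta^m_{\delta\varphi}(f)\|_{\Lq[0,1-2m^2\delta^2]}$ and $u_i:=\sum_ju_{ij}$. For $i>2m$ we have $C_i\subset[0,1-2m^2\delta^2]$, and $\delta\varphi\sim i/n^2$ on $C_i$. Clearly,
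\begin{equation}\label{Au}
A(u)\le\big\|(i^{-\kappa}\norm{v}{\Lq(C_i)}u_i)_i\big\|_{\ell_q}.
\end{equation}
The function $f$ will be a sum of terms $u_ig_{z_i}$ with $1-z_i\le ci^2/n^2$. By Corollary~\ref{place}, any such sum satisfies $\norm{wf}{p}\le c[u]$.

Suppose that $m<k$. Define $z_i\ge-1$ by $1-z_i=2(1-\min C_i)$, and let $f:=\sum u_ig_{z_i}$. If $x\in C_i$, then by \eqref{nodes} every point $y$ between the nodes of $\Delta^m_{\delta\varphi(x)}(\cdot,x)$ satisfies $1-y\le\frac34(1-z_i)$. Hence $g_{z_i}^{(m)}(y)\ge c(1-z_i)^{-m}$, and $\Delta^m_{\delta\varphi(x)}(g_{z_i},x)\ge ci^{-m}$. The $m$th differences of the other terms are nonnegative, so $N(f)\ge cA(u)$ by \eqref{Au}.

Suppose that $m\ge k$. Divide $I_i$ into $R$ equal parts, where $R$ is a large constant, and choose a part $I_i'$ with $\norm{v}{\Lq(I_i')}\ge R^{-1/q}\norm{v}{\Lq(I_i)}$. Let $x_i$ be its left endpoint and
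\[
z_i:=x_i+(m-1)\delta\varphi(x_i)/2<1 .
\]
On $I_i$ we have $\delta|\varphi'|\le\delta/\varphi\le c$ and $|I_i|\sim\delta\varphi$. Therefore, if $R$ is large enough,
\[
\tfrac14\delta\varphi(x)\le x+m\delta\varphi(x)/2-z_i\le\tfrac34\delta\varphi(x),\qquad x\in I_i' .
\]
So only the last node lies to the right of $z_i$, and
\[
\Delta^m_{\delta\varphi(x)}(g_{z_i},x)=g_{z_i}(x+m\delta\varphi(x)/2)\ge ci^{1-k},\qquad x\in I_i' .
\]
If $x\in I_i'$ and $\Delta^m_{\delta\varphi(x)}(g_{z_l},x)\ne0$, then $|z_l-x|\le ci/n^2$, while $|z_l-x_l|\le cl/n^2$. Hence $|\sqrt{1-x}-\sqrt{1-x_l}|\le c/n$, and \eqref{cheb} gives $|i-l|<R'$ for a constant $R'\in\N$. Let $f$ be the sum of $u_ig_{z_i}$ over the residue class modulo $R'$ that contributes most to the right-hand side of \eqref{Au}. For $i$ in this class, $\Delta^m_{\delta\varphi}(f)\ge ci^{1-k}u_i$ on $I_i'$. Thus $N(f)\ge cA(u)$.
\end{proof}

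Theorem~\ref{main} follows from \eqref{half} and Lemmas~\ref{upper} and \ref{lower}.

\section{Polynomial approximation: proof of Theorem~\ref{poly}}

In this section, $v$ is $q$-doubling, $n\ge2k$ and $v_i:=\norm{v}{\Lq(I_i)}>0$, $1\le i\le2n$. The convex hull of $I_i\cup I_l$ has length at most $c(1+|i-l|)^2|I_i|$. This has two consequences. First,
\begin{equation}\label{dist}
\frac{|x-t|}{1-t}\le\frac{c(1+|i-l|)^2}{i},\qquad x\in I_l,\quad t\in I_i,\quad 2\le i\le n .
\end{equation}
Second, $v_l\le c(1+|i-l|)^\gamma v_i$ for some $\gamma$ depending on $v$. Fix an integer $M>2k+\gamma+\max\{1,1/q\}$. By Young's inequality if $q\ge1$, and by the subadditivity of $z\mapsto z^q$ if $q<1$,
\begin{equation}\label{conv}
\Big\|\Big(v_l\sum_i(1+|i-l|)^{2k-M}z_i\Big)_l\Big\|_{\ell_q}\le c\,\|(v_iz_i)\|_{\ell_q},\qquad z_i\ge0 .
\end{equation}
We also fix a real even Schwartz function $\Phi$ whose Fourier transform $\widehat\Phi(y)=\int\Phi(\xi)e^{-\mathrm iy\xi}d\xi$ equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$.

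\begin{lemma}\label{jackson}
If $\nu$ is a finite positive measure on $[0,t_1)$, then
\[
E_n(g_\nu)_{v,q}\le c\,\|(i^{1-k}v_i\nu(I_i))_{i=2}^n\|_{\ell_q}.
\]
\end{lemma}

\begin{proof}
Let $t\in I_i$, $2\le i\le n$. The convolution of the periodic function $\chi_{(t,1]}(\cos\theta)$ with $\frac n4\Phi(\frac n4\theta)$ has the form $T_t(\cos\theta)$, where $T_t$ is a polynomial of degree at most $n/2$. Since $\int\Phi=1$ and $\Phi$ decays rapidly,
\[
|\chi_{(t,1]}(\cos\theta)-T_t(\cos\theta)|\le c(1+n|\theta-\arccos t|)^{-M},\qquad0\le\theta\le\pi .
\]
By \eqref{dist}, the polynomial $P_t(x):=((x-t)/(1-t))^{k-1}T_t(x)$, which is in $\Pn$, satisfies $|g_t-P_t|\le ci^{1-k}(1+|i-l|)^{2k-M}$ on $I_l$. Approximate $g_\nu$ by $\int P_t\,d\nu(t)$ and apply \eqref{conv}.
\end{proof}

For $P\in\Pn$ and $1\le l\le2n$, put $\widetilde P(\theta):=P(\cos\theta)$ and
\[
P_l^*:=\max_{1\le i\le2n}\frac{\sup_{I_i}|P|}{(1+|i-l|)^{M}},\qquad
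Z_l(P):=\max_{0\le r<k}\ \max_{|\theta-\theta_l|\le\pi/n}n^{-r}|\widetilde P^{(r)}(\theta)| .
\]

\begin{lemma}\label{local}
For every $\e>0$ there is a $c_\e$, independent of $n$, $l$ and $P\in\Pn$, such that
\[
Z_l(P)\le c_\e v_l^{-1}\norm{vP}{\Lq(I_l)}+\e P_l^* .
\]
\end{lemma}

\begin{proof}
Let $R\ge k$ be an integer and $|\theta-\theta_l|\le\pi/n$. We have
\[
\widetilde P^{(R)}(\theta)=n^R\int_{-\infty}^\infty\widetilde P(\theta-\xi/n)\Phi^{(R)}(\xi)\,d\xi,\qquad |\widetilde P(\theta-\xi/n)|\le c(1+|\xi|)^MP_l^* .
\]
The derivatives of $y^R\widehat\Phi(y)$ of order at most $M+2$ are bounded by $c3^R$, with $c$ independent of $R$. Hence $|\Phi^{(R)}(\xi)|\le c3^R(1+|\xi|)^{-M-2}$, and $|\widetilde P^{(R)}(\theta)|\le c(3n)^RP_l^*$.

Divide $[\theta_{l-1},\theta_l]$ into $2R$ equal parts. The image of each part under the cosine has length at least $cR^{-2}|I_l|$. Since $v$ is $q$-doubling, each part contains a point where $|\widetilde P|\le c_Rv_l^{-1}\norm{vP}{\Lq(I_l)}$. Pick such a point in every second part, and let $L$ be the algebraic polynomial in $\theta$ of degree less than $R$ that interpolates $\widetilde P$ at these $R$ points. For $r<k$, Lagrange's formula gives
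\[
n^{-r}|L^{(r)}(\theta)|\le c_Rv_l^{-1}\norm{vP}{\Lq(I_l)}.
\]
By Rolle's theorem, $(\widetilde P-L)^{(r)}$ has $R-r$ zeros in $[\theta_{l-1},\theta_l]$, and so
\[
n^{-r}|(\widetilde P-L)^{(r)}(\theta)|\le n^{-r}\frac{(2\pi/n)^{R-r}}{(R-r)!}\,c(3n)^RP_l^*\le\frac{c(6\pi)^R}{(R-k)!}P_l^* .
\]
The last coefficient is at most $\e$ if $R$ is large.
\end{proof}

The next lemma shows that the errors caused by different knots of a spline cannot cancel. This is the source of the logarithms in Corollary~\ref{open}.

\begin{lemma}\label{spline}
Let $f=f_0+\sum_{i=2}^nu_ig_{t_i}$, where $u_i\ge0$ and $f_0$ is a bounded measurable function vanishing outside $I_1$. Then
\[
E_n(f)_{v,q}\ge c\,\|(i^{1-k}v_iu_i)_{i=2}^n\|_{\ell_q}+c\norm{vf_0}{q}.
\]
\end{lemma}

\begin{proof}
Let $P\in\Pn$. In the interior of $I_l$, the function $f-f_0-P$ coincides with a polynomial $Q_l\in\Pn$. We have
\[
Q_i(x)-Q_{i+1}(x)=u_i\Big(\frac{x-t_i}{1-t_i}\Big)^{k-1},\qquad2\le i\le n,
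\]
and $Q_i=Q_{i+1}$ for all other $i$. Put $Z_l:=Z_l(Q_l)$ for $l\ge2$, and $Z_1:=Z_2$. Then $|Q_l|\le Z_l$ on $I_l$ for every $l$; for $l=1$ this holds because $Q_1=Q_2$ and $\theta_2=\pi/n$.

The $(k-1)$st derivative of $\widetilde Q_i-\widetilde Q_{i+1}$ at $\theta_i$ has absolute value $(k-1)!\,u_i\cot^{k-1}(\theta_i/2)\sim u_i(n/i)^{k-1}$. Hence
\begin{equation}\label{jump}
i^{1-k}u_i\le c(Z_i+Z_{i+1}),\qquad2\le i\le n .
\end{equation}
Writing $Q_l-Q_{l'}$ as a telescoping sum and using \eqref{dist} and \eqref{jump}, we get
\[
|Q_l(x)|\le c(1+|l-l'|)^{2k-2}\sum_{i=\min\{l,l'\}}^{\max\{l,l'\}}Z_i,\qquad x\in I_{l'} .
\]
Consequently, $(Q_l)_l^*\le c\sum_i(1+|i-l|)^{2k-M}Z_i$.

Let $Z:=\|(v_lZ_l)_{l=1}^{2n}\|_{\ell_q}$, which is finite. For $l\ge2$ we have $Q_l=f-P$ a.e.\ on $I_l$, and $v_1Z_1\le cv_2Z_2$. Thus Lemma~\ref{local} and \eqref{conv} give
\[
Z\le c\,c_\e\norm{v(f-P)}{q}+c\,\e Z .
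\]
Choosing $\e$ small, we obtain $Z\le c\norm{v(f-P)}{q}$. It remains to use \eqref{jump} and
\[
\norm{vf_0}{q}\le c\norm{v(f-P)}{q}+c\norm{vQ_1}{\Lq(I_1)}\le c\norm{v(f-P)}{q}+cZ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Let $f\in\M^k$ and $\norm{wf}{p}\le1$. By Lemma~\ref{taylor} with $a=0$, we have $f=T+g_\nu+(f-T)\chi_{(-1,0)}$ a.e. By Taylor's formula, the reflection of the last term is a.e.\ of the form $g_{\nu'}$, with $\nu'$ carried by $[0,1)$ and $\|\check wg_{\nu'}\|_p\le c$. So, for the upper estimate, it suffices to show that $E_n(g_\nu)_{v,q}\le c\Lambda_n(v,w)$.

Define an array by $u_{ij}:=\nu(I_i)$ for $i\ge2$, and $u_{1j}:=\sum_{l\le j}\nu(B_l)$. Apply Lemma~\ref{jackson} to the restriction of $\nu$ to $[0,t_1)$. The rest of $g_\nu$ vanishes outside $I_1$ and is at most $u_{1j}$ on $I_1\cap B_j$. Hence $E_n(g_\nu)_{v,q}\le cA(u)$. By \eqref{shift}, the intervals $I_i$, $2\le i\le n$, that meet $B_j$ lie in $B_0\cup\dots\cup B_{j+j_0}$. Therefore $[u]\le c$ by \eqref{hardy} and Lemma~\ref{norm}, and \eqref{dual} gives the upper estimate.

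Conversely, let $u$ be a finite array and $u_i:=\sum_ju_{ij}$. Let $f_0$ be given by Lemma~\ref{tail} for the entries with $i=1$, and put $f:=f_0+\sum_{i=2}^nu_ig_{t_i}\in\M^k$. Then $\norm{wf}{p}\le c[u]$ by Corollary~\ref{place}. By Lemma~\ref{spline}, and \eqref{Au} for the entries with $i\ge2$, we have $E_n(f)_{v,q}\ge cA(u)$. Thus $\E(n)\ge c\Lambda_n(v,w)$, and reflection gives $\E(n)\ge c\Lambda_n(\check v,\check w)$.
\end{proof}

\section{Jacobi weights: proof of Theorem~\ref{jac}}

We compute \eqref{lam} for two different Jacobi weights, which takes no extra effort.

\begin{lemma}\label{comp}
Let $w=\wab$ with $\alpha,\beta\in J_p$, let $v=w_{\alpha',\beta'}$ with $\alpha',\beta'\in J_q$, and let $n\ge2$. Put $\lambda:=2(\beta'+1/q-\beta-1/p)$. Let $\tau:=\sigma$ if $(p,\beta)=(\infty,0)$, and $\tau:=\rho$ otherwise. Then
\[
\Lambda_n(v,w)\sim
\begin{cases}
n^{-\min\{\lambda,s\}},&\text{if }0<\lambda\ne s,\\
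n^{-s}(\ln n)^{1/\tau},&\text{if }0<\lambda=s,\\
1,&\text{if }\lambda=0\text{ and }p\le q,
\end{cases}
\]
and $\Lambda_n(v,w)=\infty$ in all other cases.
\end{lemma}

\begin{proof}
Note that $s=\kappa$ if $m<k$, and $s=\kappa+1/q-1/\sigma$ if $m\ge k$. On $[0,1)$ we have $W(x)\sim(1-x)^{\beta+1/p}$.

Suppose that $\beta+1/p>0$, and let $D_l:=[1-4^{-l},1-4^{-l-1})$, $l\ge0$. If $B_j$ meets $D_l$, then $2^j\sim4^{l(\beta+1/p)}$. So each $B_j$ meets boundedly many $D_l$ and conversely, and in \eqref{lam} we may replace $B_j$ and $2^j$ by $D_l$ and $4^{l(\beta+1/p)}$. On $D_l$ we have $v\sim4^{-l\beta'}$.

If $2^l\ge n$, then $D_l\subset C_1$. If $2^l<n$, then the intervals $C_i$ that meet $D_l$ have $i\sim n2^{-l}$. For $m<k$, there are boundedly many of them. For $m\ge k$, they cut $D_l$ into at most $cn2^{-l}$ pieces of length at most $c2^{-l}/n$, and hence $\sim n2^{-l}$ of these pieces have length $\sim2^{-l}/n$. In all cases,
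\[
\big\|\big(i^{-\kappa}\norm{v}{\Lq(C_i\cap D_l)}\big)_i\big\|_{\ell_\sigma}\sim4^{-l(\beta'+1/q)}\min\{1,2^l/n\}^s .
\]
Therefore $\Lambda_n(v,w)\sim\|(2^{-l\lambda}\min\{1,2^l/n\}^s)_{l\ge0}\|_{\ell_\rho}$, and the assertion follows by summing geometric progressions.

Now let $(p,\beta)=(\infty,0)$. Then $\lambda\ge0$, with equality only if $q=\infty$. There are finitely many nonempty blocks, so $\Lambda_n(v,w)\sim\|(i^{-\kappa}\norm{v}{\Lq(C_i)})_i\|_{\ell_\sigma}$. The $i$th entry is of order $n^{-\lambda}i^{\lambda-s-1/\sigma}$ if $m\ge k$, and of order $n^{-\lambda}i^{\lambda-s}$ if $m<k$. In both cases $\Lambda_n(v,w)\sim n^{-\lambda}\|(2^{l(\lambda-s)})_{1\le2^l\le n}\|_{\ell_\sigma}$, which has the stated order.
\end{proof}

Let $v=w=\wab$ and $q<p$. Then $J_p\subset J_q$, $\lambda=2/q-2/p>0$ at both endpoints, and $1/\sigma\le1/\rho$ if $p=\infty$. Hence Theorem~\ref{jac} follows from Theorem~\ref{main} and Lemma~\ref{comp}. In the same way, Theorem~\ref{poly} gives Corollary~\ref{open} for $n\ge2k$. For $n<2k$, we have $\E(2k)\le\E(n)\le c$ by H\"older's inequality.

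\section{Arbitrary weights: proof of Theorem~\ref{arb}}\label{secarb}

Here $m=k$, $1\le p,q\le\infty$, and $w\in\Lp$ is any weight. Write $F_j:=K_{a_j}$.

The function $W_k(t):=\norm{wg_t}{p}$ is positive, nonincreasing and right continuous. For $t\le t'$ we have $\min\{K_t,K_{t'}\}\ge g_{t'}/W_k(t)$, and so
\[
\|w\min\{K_t,K_{t'}\}\|_p\ge W_k(t')/W_k(t).
\]
It follows that $a_{j+1}>a_j$. If $a_{j+1}<1$, then Fatou's lemma gives
\begin{equation}\label{overlap}
\|w\min\{F_j,F_{j+1}\}\|_p\le\e_k,
\end{equation}
whence $W_k(a_{j+1})\le\e_kW_k(a_j)$. Thus the intervals $G_j$ cover $[-1,1)$.

We will repeatedly use the following property:
\begin{equation}\label{ratio}
\text{if $t\le t'$, then $K_{t'}/K_t$ is nondecreasing on $(t,1)$.}
\end{equation}
Let $y_{-1}:=-1$ and $y_j:=\sup\{x<1:F_{j+1}(x)\le F_j(x)\}\ge a_{j+1}$, with $y_j:=1$ if $a_{j+1}=1$. Put $Y_j:=(y_{j-1},y_j]$. By \eqref{overlap} and \eqref{ratio},
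\begin{equation}\label{mass}
\norm{wF_j}{\Lp(-1,y_{j-1})}\le\e_k,\quad \norm{wF_j}{\Lp(y_j,1)}\le\e_k,\quad \norm{wF_j}{\Lp(Y_j)}\ge\tfrac12 ,
\end{equation}
the last inequality being a consequence of the first two. In particular, $y_{j-1}<y_j$, and the intervals $Y_j$ cover $(-1,1)$.

Let $t\in G_l$. By \eqref{ratio}, the ratio $K_t/F_l$ to the left of $Y_l$ does not exceed the ratio of the weighted norms of these functions on $Y_l$. Applying this observation, and its mirror image, together with \eqref{mass}, we obtain
\begin{equation}\label{step}
\begin{aligned}
K_t&\le2F_l&&\text{and}&F_{l+1}&\le2\e_kF_l&&\text{on }(-1,y_{l-1}],\\
K_t&\le2F_{l+1}&&\text{and}&F_l&\le2\e_kF_{l+1}&&\text{on }(y_{l+1},1).
\end{aligned}
\end{equation}
(Statements involving an index for which there is no interval $G_j$ are omitted.) Since $2\e_k\le1/2$, iteration gives, for $t\in G_l$,
\begin{equation}\label{decay}
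\begin{aligned}
K_t(y)&\le c2^{j-l}F_{j+1}(y),&&\text{if }y\le y_j\text{ and }l\ge j+1,\\
K_t(y)&\le c2^{l-j}F_{j-1}(y),&&\text{if }y>y_{j-1}\text{ and }l\le j-2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{norm2}
If $f=\int K_t\,d\mu(t)$ with a positive measure $\mu$, then $\norm{wf}{p}\sim\|(\mu(G_l))\|_{\ell_p}$.
\end{lemma}

\begin{proof}
By \eqref{decay}, $\norm{wK_t}{\Lp(Y_j)}\le c2^{-|j-l|}$ for $t\in G_l$ and all $j$. The upper estimate follows from the inequalities of Minkowski and Young.

Conversely, fix $b\in G_l$ and let $H:=\min\{F_l,K_b\}$, so that $\norm{wH}{p}>\e_k$. We have $K_t\ge H/2$ for $a_l\le t\le b$. Indeed, suppose that $K_t(x)=\xi H(x)$ with $H(x)>0$. By \eqref{ratio}, $K_t\le\xi F_l$ to the left of $x$ and $K_t\le\xi K_b$ to the right of $x$, and so $1\le2\xi$.

Since $H\le F_l$, there is a constant $j_0$ such that the norm of $wH$ on $\widetilde Y_l:=\bigcup_{|j-l|\le j_0}Y_j$ is at least $\e_k/2$. Hence $\norm{wf}{\Lp(\widetilde Y_l)}\ge\e_k\mu([a_l,b])/4$. Let $b\uparrow a_{l+1}$ and use the bounded overlap of the sets $\widetilde Y_l$.
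\end{proof}

Fix $N\in\Nd$, and write $N(f)=\norm{v\Delta f}{\Lq(X)}$ as before. Since $m=k$, we have $\Delta K_t\ge0$.

\begin{lemma}\label{loc2}
There is a partition of $X$ into measurable sets $X_j$ such that, for $x\in X_j$ and $t\in G_l$,
\[
\Delta K_t(x)\le c2^{-|j-l|}
\begin{cases}
\Delta F_{j+1}(x),&\text{if }l\ge j+1,\\
\Delta F_{j-2}(x),&\text{if }l\le j-3 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $x\in X$, and let $y$ be the last node and $\eta$ the step of the difference at $x$. Then $\Delta K_t(x)=b(t)K_t(y)$, where $b(t):=1$ for $t\ge y$, and
\[
b(t):=\sum_{i=0}^k(-1)^i\binom ki\Big(1-\frac{i\eta}{y-t}\Big)_+^{k-1},\qquad t<y
\]
(here $z_+^0:=\chi_{(0,\infty)}(z)$). By inclusion and exclusion, $b(t)$ is the probability that all coordinates of a uniformly distributed point of the simplex $\{z_i\ge0,\ z_1+\dots+z_k=1\}$ are at most $\eta/(y-t)$. Hence $b$ is nondecreasing, $b(t)=0$ for $t<y-k\eta$, and $b(t)=1$ for $t\ge y-\eta$.

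Let $y\in Y_{j_1}$ and $y-\eta\in G_{j_2}$. We assign $x$ to $X_j$ with $j:=\max\{j_1,j_2\}$. If $l\ge j+1$, then $b(t)=b(a_{j+1})=1$ and $y\le y_j$, so the first line of \eqref{decay} applies.

Let $l\le j-3$. If $j\le j_1+1$, then $y>y_{j-2}$. We use $b(t)\le b(a_{j-2})$ and the second line of \eqref{decay} with $j-1$ in place of $j$. Otherwise $j=j_2\ge j_1+2$, so that $a_j\le y-\eta$ and $y\le y_{j-2}$. By \eqref{step} and the monotonicity of $W_k$,
\[
\frac{k^{1-k}}2=2\e_k\ge\frac{F_j(y)}{F_{j-1}(y)}\ge\Big(\frac{y-a_j}{y-a_{j-1}}\Big)^{k-1}\ge\Big(\frac{\eta}{y-a_{j-1}}\Big)^{k-1}.
\]
This is impossible if $y-a_{j-1}\le k\eta$. Hence $t<a_{j-1}<y-k\eta$, and $\Delta K_t(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arb}]
Put $\phi_j:=\sup_{t\in G_j}N(K_t)$. By \eqref{half}, it suffices to show that the supremum of $N(f)$ over $f\in\M^k$ with $\norm{wf}{p}\le1$ is equivalent to $\|(\phi_j)\|_{\ell_\rho}$, uniformly in $N$.

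By Lemmas~\ref{taylor} and \ref{norm2}, each such $f$ equals $T+\int K_t\,d\mu(t)$ on $(-1/2,1)$, where $\Delta T=0$ and $\|(\mu(G_l))\|_{\ell_p}\le c$. Minkowski's inequality and Lemma~\ref{loc2} give
\[
\norm{v\Delta f}{\Lq(X_j)}\le c\Big(\max_{|i-j|\le2}\phi_i\Big)\sum_l2^{-|j-l|}\mu(G_l).
\]
By the inequalities of H\"older and Young, $N(f)\le c\|(\phi_j)\|_{\ell_\rho}$.

Conversely, let $f=\sum u_jK_{z_j}$ be a finite sum with $u_j\ge0$ and $z_j\in G_j$. Then $\norm{wf}{p}\le c\|(u_j)\|_{\ell_p}$ by Lemma~\ref{norm2}. Since $\Delta K_{z_j}\ge0$ and $q\ge1$, we have $N(f)\ge\|(u_jN(K_{z_j}))\|_{\ell_q}$. Taking the supremum over $(u_j)$ in the unit ball of $\ell_p$ and over $(z_j)$ completes the proof.
\end{proof}

\section{Other applications}

\noindent{\bf 1.} It was observed in \cite{k} that, for $(k,q,p)=(2,1,\infty)$, the constant weight behaves differently from all other Jacobi weights. The next result describes the transition between the two orders.

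\begin{corollary}
Let $m=k=2$, $q=1$, $p=\infty$. Let $v=w$ be positive, continuous and even on $(-1,1)$, nonincreasing on $[0,1)$, and such that $w(x)\le Cw((1+x)/2)$ there. Then, for $n\ge16$,
\[
\Su(1/n)\sim\E(n)\sim n^{-2}\ln\frac{2w(0)}{w(1-n^{-2})}.
\]
\end{corollary}

For example, the weight $w(x)=1/\ln(e/(1-x^2))$ gives the order $n^{-2}\ln\ln n$.

\begin{proof}
Clearly $w\in\D_\infty$. If $I\subset J$ and $|J|\le2|I|$, then $w\ge c\sup_Jw$ on the middle third of $I$, so $w$ is $1$-doubling. Since $W=w$ on $[0,1)$, $\rho=1$ and $\sigma=\infty$,
\[
\Lambda_n(w,w)\sim\sum_j\max_i\,i^{-1}|I_i\cap B_j| .
\]
Let $t_1\in B_{j_*}$. The terms with $j>j_*$ add up to at most $|I_1|$, each of the others is at most $cn^{-2}$, and the whole sum is at least $|I_1|$. If $j<j_*$, then $B_j$ meets some $I_i$, $2\le i\le n$, and by \eqref{shift} this $I_i$ is covered by the blocks $B_l$ with $|l-j|\le j_0$. So one of the terms with these indices $l$ is at least $cn^{-2}$. Thus $\Lambda_n(w,w)\sim(j_*+1)n^{-2}$, where $2^{j_*}\sim w(0)/w(1-n^{-2})$.
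\end{proof}

\noindent{\bf 2.} Let $\alpha,\beta\ge0$ and $1\le r\le k-1$. Suppose that either $(k-r,q,p)=(2,1,\infty)$, or $k-r=1$, $1\le q<\infty$ and $p=2q$. It is proved in \cite[Corollary 8.5]{k} that, for $f\in\M^k$ and $n\ge r$,
\begin{equation}\label{der}
E_n(f)_{\wab,q}\le c\,n^{1-k-1/q}[\ln(n+1)]^{1/q-1/p}\,\|\wab\varphi^rf^{(r)}\|_p .
\end{equation}

\begin{corollary}
For every $n\ge2k$, there is an $f\in\M^k$ with $0<\|\wab\varphi^rf^{(r)}\|_p<\infty$ for which the two sides of \eqref{der} are equivalent.
\end{corollary}

\begin{proof}
Let $f:=\sum u_ig_{t_i}$, where $u_i:=(i/n)^{r-2\beta-2/p}$ and $i$ runs over the powers of two in $[2,n]$. Then $f=0$ on $(-1,0]$ and, for a.e.\ $x\in(0,1)$,
\[
0\le f^{(r)}(x)\le c\sum_{i:\,t_i<x}(i/n)^{-r-2\beta-2/p}\le c\max\{1-x,n^{-2}\}^{-r/2-\beta-1/p}.
\]
Hence $\|\wab\varphi^rf^{(r)}\|_p\le c(\ln n)^{1/p}$. With $v=\wab$,
\[
i^{1-k}v_iu_i\sim n^{1-k-1/q}(i/n)^{r+1-k+1/q-2/p}=n^{1-k-1/q}
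\]
in both cases. Lemma~\ref{spline} now gives $E_n(f)_{\wab,q}\ge cn^{1-k-1/q}(\ln n)^{1/q}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dai} F. Dai, \emph{Multivariate polynomial inequalities with respect to doubling weights and $A_\infty$ weights}, J. Funct. Anal. 235 (2006), 137--170.

\bibitem{dt} Z. Ditzian and V. Totik, \emph{Moduli of Smoothness}, Springer, New York, 1987.

\bibitem{dsh} V. K. Dzyadyk and I. A. Shevchuk, \emph{Theory of Uniform Approximation of Functions by Polynomials}, de Gruyter, Berlin, 2008.

\bibitem{ego} W. D. Evans, A. Gogatishvili and B. Opic, \emph{The reverse Hardy inequality with measures}, Math. Inequal. Appl. 11 (2008), 43--74.

\bibitem{gp} A. Gogatishvili and L. Pick, \emph{Discretization and anti-discretization of rearrangement-invariant norms}, Publ. Mat. 47 (2003), 311--358.

\bibitem{karlin} S. Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, Stanford, 1968.

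\bibitem{klm} V. N. Konovalov, D. Leviatan and V. E. Maiorov, \emph{Approximation by polynomials and ridge functions of classes of $s$-monotone radial functions}, J. Approx. Theory 152 (2008), 20--51.

\bibitem{k2009} K. A. Kopotun, \emph{On moduli of smoothness of $k$-monotone functions and applications}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 213--223.

\bibitem{k} K. A. Kopotun, \emph{Weighted moduli of smoothness of $k$-monotone functions and applications}, J. Approx. Theory 192 (2015), 102--131. Statement numbers refer to arXiv:1408.5659.

\bibitem{mt} G. Mastroianni and V. Totik, \emph{Weighted polynomial inequalities with doubling and $A_\infty$ weights}, Constr. Approx. 16 (2000), 37--71.

\bibitem{mu} R. Ch. Mustafayev and T. \"Unver, \emph{Reverse Hardy-type inequalities for supremal operators with measures}, arXiv:1411.0645.

\end{thebibliography}

\end{document}
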